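\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ish}{{\sf Ish}}
\newcommand{\Shi}{{\sf Shi}}
\newcommand{\Cox}{{\sf Cox}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title[Shi and Ish bijections by sorting a path]
{Bijections for the Shi and Ish arrangements by sorting a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leven, Rhoades, and Wilson found two bijections between the regions of the deleted
arrangements $\Shi(G)$ and $\Ish(G)$. Both preserve ceiling partitions; one also preserves
dominance and the other degrees of freedom. We give a short proof of their theorems in which
both bijections come from the same operation. A region of either arrangement becomes a rooted
forest when it is read with a {\sf queue}. To pass from Shi to Ish, we {\sf sort} the labels on
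the path from a root to the vertex $1$, as in Joyal's proof of Cayley's formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

This paper gives a simpler proof of the main results of Leven, Rhoades, and Wilson \cite{LRW},
which match the regions of two families of hyperplane arrangements. We first recall the
arrangements and the statistics involved.

The {\sf Coxeter arrangement} $\Cox(n)$ consists of the hyperplanes $x_i - x_j = 0$ in $\RR^n$
for $1 \leq i < j \leq n$. A graph $G \subseteq \binom{[n]}{2}$ on $[n] := \{1, \dots, n\}$
determines the {\sf deleted Shi and Ish arrangements}
\begin{align}
\Shi(G) &:= \Cox(n) \cup \{ x_i - x_j = 1 \,:\, (i<j) \in G \}, \\
\Ish(G) &:= \Cox(n) \cup \{ x_1 - x_j = i \,:\, (i<j) \in G \}.
\end{align}
The complete graph $K_n$ gives the arrangements $\Shi(n)$ of Shi \cite{Shi} and $\Ish(n)$ of
Armstrong \cite{A}.

Let $R$ be a {\sf region} of $\Shi(G)$ or $\Ish(G)$, that is, a connected component of the
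complement of the hyperplanes. The {\sf permutation of $R$} is the word
$\pi = \pi_1 \dots \pi_n$ for which $x_{\pi_1} > \dots > x_{\pi_n}$ on $R$, and $R$ is
{\sf dominant} if $\pi = 12 \dots n$. The number of {\sf degrees of freedom} of $R$ is the
dimension of the cone $\{v \in \RR^n : R + v \subseteq R\}$. A {\sf ceiling} of $R$ is a
hyperplane of the arrangement which misses the origin, spans a facet of $R$, and has $R$ and the
origin on the same side. Every ceiling comes from an edge $(i<j)$ of $G$, and the relations
$i \sim j$ for these edges generate the {\sf ceiling partition} of $R$, a set partition of $[n]$.

Armstrong \cite{A} showed that $\Shi(n)$ and $\Ish(n)$ have equally many regions, and Armstrong
and Rhoades \cite{AR} refined this equality by the statistics above. Both papers asked for
bijective proofs, which were supplied in \cite{LRW}.

\begin{theorem} (Leven--Rhoades--Wilson)
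\label{main}
For every graph $G \subseteq \binom{[n]}{2}$ there are explicit bijections between the regions
of $\Shi(G)$ and the regions of $\Ish(G)$ which preserve
\begin{enumerate}
\item ceiling partitions and dominance, and
\item ceiling partitions and degrees of freedom,
\end{enumerate}
respectively.
\end{theorem}

Two bijections are needed, since $\Shi(3)$ and $\Ish(3)$ have different numbers of dominant
regions with one degree of freedom. In \cite{LRW} they are built separately. The first passes
through rook placements, rook words, a cycle lemma, and parking functions. The second cuts a
labeled Dyck path into prime components, interleaves them, and applies several cyclic rotations.

We will use none of these devices. For a fixed ceiling partition, each of our two bijections is
the composition
\begin{equation}
\label{composition}
\{\text{Shi regions}\} \xrightarrow{\ \phi_{\Shi}\ } \{\text{Shi forests}\}
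\xrightarrow{\ \sigma\ } \{\text{Ish forests}\}
\xrightarrow{\ \phi_{\Ish}^{-1}\ } \{\text{Ish regions}\}.
\end{equation}
The maps $\phi$ are defined and inverted by a single argument covering both arrangements. The
map $\sigma$ sorts one path of the forest. The two parts of Theorem~\ref{main} differ only in
the choice of a one-line rule in the definition of $\phi$. For part (2), the rule turns degrees
of freedom into roots, and sorting a path does not change the number of roots.

The only results we quote are the descriptions of regions by ceiling diagrams from
\cite{ALShi, AR}, which are also the starting point of \cite{LRW}. As in \cite{AR, LRW}, we work
with one ceiling partition at a time and keep track of the minima of its blocks. Our two tools
are adapted from classical ones. The map $\phi$ is a form of the breadth-first search that
relates parking functions to forests (see \cite{FR, F}), and $\sigma$ is Joyal's exchange of a
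path for a set of cycles \cite{J}. Trees have been used to study these arrangements before, by
Bernardi \cite{B} for Shi, by Bisain and Hanson \cite{BH} for Ish, and by Duarte and Guedes de
Oliveira \cite{DG} for the Pak--Stanley labels of both. What is new here, as far as we know, is
a common encoding under which Joyal's map preserves the statistics of Theorem~\ref{main}.

{\bf Section~\ref{Background}} recalls ceiling diagrams. {\bf Section~\ref{Forests}} defines the
maps $\phi$, and {\bf Section~\ref{Sorting}} defines $\sigma$. Theorem~\ref{main} is deduced in
{\bf Section~\ref{Bijections}}, and {\bf Section~\ref{Closing}} records a refinement.

\section{Background}
\label{Background}

\subsection{Set partitions}
Let $\Pi$ be a set partition of $[n]$. We call the least element of each block a {\sf leader}
and all other elements {\sf followers}. In particular, $1$ is a leader. The {\sf predecessor}
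$j^-$ of a follower $j$ is the next smaller element of its block, and the pairs $(j^- < j)$ are
the {\sf arcs} of $\Pi$. If all of these are edges of $G$, then $\Pi$ is a {\sf $G$-partition}.

By \cite[Sections 4 and 5]{AR}, the ceiling partition of a region of $\Shi(G)$ or $\Ish(G)$ is a
$G$-partition, and its arcs are exactly the edges that give the ceilings of the region. We may
therefore state the classification of regions one $G$-partition at a time.

\subsection{Shi ceiling diagrams}
The {\sf ceiling diagram} of a Shi region shows its permutation, with a curve drawn from $j^-$
to $j$ for each follower $j$. The next result is from \cite[Section 4.1]{AR}, which builds on
\cite{ALShi}.

\begin{proposition} (Athanasiadis--Linusson, Armstrong--Rhoades)
\label{shi-diagrams}
Let $\Pi$ be a $G$-partition. Taking the permutation of a region is a bijection from the regions
of $\Shi(G)$ with ceiling partition $\Pi$ to the permutations of $[n]$ in which
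\begin{itemize}
\item every follower lies to the right of its predecessor, and
\item the followers occur in the same order as their predecessors do (no two curves nest).
\end{itemize}
The number of degrees of freedom is the number of connected components of the diagram, that is,
the number of positions $t \in [n]$ such that no curve joins a position $< t$ to a position
$\geq t$.
\end{proposition}

\subsection{Ish ceiling diagrams}
The {\sf ceiling diagram} of an Ish region shows its permutation, with $j^-$ dots over each
follower $j$. These diagrams are classified in \cite[Section 4.2]{AR}.

\begin{proposition} (Armstrong--Rhoades)
\label{ish-diagrams}
Let $\Pi$ be a $G$-partition. Taking the permutation of a region is a bijection from the regions
of $\Ish(G)$ with ceiling partition $\Pi$ to the permutations of $[n]$ in which
\begin{itemize}
\item every follower lies to the right of $1$, and
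\item the followers $j$ occur in increasing order of the numbers $j^-$.
\end{itemize}
The number of degrees of freedom is the number of letters lying weakly left of $1$ or strictly
right of the last follower (or $n$, if there are no followers).
\end{proposition}

From now on we fix a $G$-partition $\Pi$ and identify the regions having ceiling partition $\Pi$
with their permutations.

\section{Regions and forests}
\label{Forests}

\subsection{The queue}
Define the {\sf anchor} of a follower $j$ to be $j^-$ in the Shi case and $1$ in the Ish case.
With this convention we can treat the two cases together.

We read a word with distinct letters in $[n]$ from left to right while keeping a {\sf queue} of
followers, initially empty. When a letter is read, it leaves the queue if it is there. Then the
followers anchored at that letter join the back of the queue, in increasing order of their
predecessors. So in the Shi case at most one follower joins at a time, and in the Ish case all
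of them join when $1$ is read. The word is {\sf legal} if each of its followers is at the front
of the queue just before being read.

A permutation is legal exactly when every follower comes after its anchor and the followers come
in the order in which they join the queue. Just before position $t$ is read, the queue then
holds the followers in positions $\geq t$ whose anchors are in positions $< t$. Thus
Propositions~\ref{shi-diagrams} and \ref{ish-diagrams} say the same thing.

\begin{quote}
{\em The regions with ceiling partition $\Pi$ are the legal permutations. The number of degrees
of freedom is the number of letters just before which the queue is empty.}
\end{quote}

\subsection{Filings and forests}
A {\sf filing} $L$ is a distribution of the leaders into ordered, possibly empty lists: one list
$L_0$, and one list $L_j$ for each follower $j$. The leaders in $L_0$ are {\sf roots}. The
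{\sf parent} of a leader in $L_j$, for $j \neq 0$, is the leader $p(j)$ of the block containing
the anchor of $j$. We call $L$ a {\sf forest} if the parent map has no cycles, so that from any
leader it eventually leads to a root. Here a leader which is its own parent counts as a cycle.
\begin{itemize}
\item In the Shi case, $p(j)$ is the leader of the block of $j$.
\item In the Ish case, $p(j) = 1$. So an Ish forest is just a filing in which $1$ is a root.
\end{itemize}

At each moment in the reading of a legal word, one list is {\sf current}. We choose it by one of
the following two rules, which will preserve dominance and freedom, respectively.
\begin{enumerate}
\item[(D)] The current list is $L_j$, where $j$ is the follower read most recently. It is $L_0$
if no follower has been read.
\item[(F)] The current list is $L_j$, where $j$ is the follower at the front of the queue. It is
$L_0$ if the queue is empty.
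\end{enumerate}
Given a legal permutation $\pi$, start with empty lists and append each leader to the list that
is current just before that leader is read. Call the resulting filing $\phi(\pi)$.

For example, let $\Pi = \{ \{1,5\}, \{2,7\}, \{3,6,8\}, \{4\} \}$. The permutation $43261785$ is
a Shi region with two degrees of freedom, and it is read as follows.
\begin{equation*}
\begin{array}{l|cccccccc}
\text{letter} & 4 & 3 & 2 & 6 & 1 & 7 & 8 & 5 \\
\text{queue just before (front at left)} & \emptyset & \emptyset & 6 & 67 & 78 & 785 & 85 & 5 \\
\hline
\text{filed by (D) in} & L_0 & L_0 & L_0 & & L_6 & & & \\
\text{filed by (F) in} & L_0 & L_0 & L_6 & & L_7 & & &
\end{array}
\end{equation*}

\begin{lemma}
\label{queue-lemma}
For either arrangement and either rule, $\phi$ is a bijection from legal permutations to
forests.
\end{lemma}

\begin{proof}
When a leader is filed in $L_j$ with $j \neq 0$, the follower $j$ has already joined the queue,
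so its anchor has been read. Hence $p(j)$ has been read too: in the Ish case it is the anchor,
and in the Shi case each block is read in increasing order. Thus parents precede their children
in $\pi$, and $\phi(\pi)$ is a forest.

Conversely, given a forest $L$, we write a legal word one letter at a time. The letters written
so far determine the queue and the current list, and we repeat the following step.
\begin{quote}
If the current list of $L$ has an unwritten entry, write the first such entry. Otherwise, write
the follower at the front of the queue, or stop if the queue is empty.
\end{quote}

Suppose that $L = \phi(\pi)$ and that we have written a proper prefix of $\pi$. If the next
letter of $\pi$ is a leader, it is the first unwritten entry of the current list. If it is a
follower, it is at the front of the queue, and the current list is exhausted, because under
either rule a list that is current just before a follower is read is never current again. In
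both cases we write the next letter of $\pi$. So the procedure recovers $\pi$, and $\phi$ is
injective.

Now let $L$ be any forest. No letter is written twice, so the procedure stops. At that point the
following hold.
\begin{enumerate}
\item[(a)] {\em If $p(j)$ is written, so is $j$.} Indeed, the queue is empty, so every follower
with a written anchor is written. In the Shi case, apply this repeatedly along the block of $j$.
\item[(b)] {\em The list $L_0$ is exhausted, and so is $L_j$ for every written follower $j$.}
Indeed, the current list is exhausted whenever we write a follower or stop. Under (F), the list
$L_j$ is current just before we write $j$, and $L_0$ is current when we stop. Under (D), each of
these lists becomes current and stays so until we next write a follower or stop.
\end{enumerate}
By (b) all roots are written, and by (a) and (b) so are the children of any written leader.
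Since $L$ is a forest, all leaders are written, and then by (a) so are all followers. We have
produced a legal permutation $\pi$. The entries of each list were written in order, while that
list was current, so $\phi(\pi) = L$.
\end{proof}

\section{Sorting a path}
\label{Sorting}

In this section, parents and cycles are always those of the Shi case. Note that in any filing,
the parent of a leader depends only on the place it occupies.

Let $L$ be a Shi forest, and let $v_0, v_1, \dots, v_r = 1$ be the path from a root to the
leader $1$, so that $v_{i-1}$ is the parent of $v_i$. Let $1 = s_0 < s_1 < \dots < s_r$ be the
same leaders in increasing order. We define $\sigma(L)$ by {\sf sorting the path}: put $s_i$ in
the place of $v_i$ for each $i$, and leave all other leaders where they are. This makes $1$ a
root, so $\sigma(L)$ is an Ish forest. The argument that no information is lost is Joyal's
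\cite{J}.

\begin{lemma}
\label{sorting-lemma}
The map $\sigma$ is a bijection from Shi forests to Ish forests. It preserves the length of
every list, and it fixes $L$ if $1$ is a root of $L$.
\end{lemma}

\begin{proof}
The last sentence is clear from the definition. In $\sigma(L)$, the parent of $s_i$ is $v_{i-1}$
for $1 \leq i \leq r$. So the parent map permutes the set
$\{s_1, \dots, s_r\} = \{v_0, \dots, v_{r-1}\}$, and these leaders lie on cycles. Any further
cycle would avoid the path and so would already be a cycle of $L$. Hence $\sigma(L)$ determines
$s_1 < \dots < s_r$ as the leaders on its cycles, and $v_0, \dots, v_{r-1}$ as their parents. It
therefore determines $L$, and $\sigma$ is injective.

Now let $L'$ be any filing in which $s_0 := 1$ is a root, and let $s_1 < \dots < s_r$ be the
leaders on its cycles. Let $v_{i-1}$ be the parent of $s_i$ for $1 \leq i \leq r$, and let
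$v_r := 1$. Then $v_0, \dots, v_r$ is a rearrangement of $s_0, \dots, s_r$. Form $L$ by putting
$v_i$ in the place of $s_i$ for each $i$. In $L$, the leader $v_0$ is a root and $v_{i-1}$ is
the parent of $v_i$. A cycle of $L$ would have to avoid this path, so it would be a cycle of
$L'$ avoiding $s_1, \dots, s_r$, which is impossible. Thus $L$ is a Shi forest, and
$\sigma(L) = L'$.
\end{proof}

\section{Bijections between the regions of $\Shi(G)$ and $\Ish(G)$}
\label{Bijections}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\phi_{\Shi}$ and $\phi_{\Ish}$ for the two cases of $\phi$, using the same rule in both.
By Lemmas~\ref{queue-lemma} and \ref{sorting-lemma}, the composition
$\phi_{\Ish}^{-1} \circ \sigma \circ \phi_{\Shi}$ of \eqref{composition} is a bijection between
the regions of $\Shi(G)$ and $\Ish(G)$ with ceiling partition $\Pi$. Letting $\Pi$ run over all
$G$-partitions, we get for each rule a bijection on all regions which preserves ceiling
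partitions.

(1) Use rule (D). By Propositions~\ref{shi-diagrams} and \ref{ish-diagrams}, the permutation
$12 \dots n$ is legal, in either case, if and only if the function $j \mapsto j^-$ is
increasing. So either neither arrangement has a dominant region with ceiling partition $\Pi$, or
each has exactly one. Rule (D) does not refer to the queue, so in the latter event the two
dominant regions have the same filing. This filing has $1$ as a root and is fixed by $\sigma$.
The two dominant regions are therefore matched with each other.

(2) Use rule (F). The letters read when the queue is empty are exactly the entries of $L_0$. So
in both arrangements the number of degrees of freedom is the length of $L_0$, which $\sigma$
preserves.
\end{proof}

Once $\Pi$ is fixed, the construction does not mention $G$. So, as in \cite{LRW}, the bijections
for $G$ are restrictions of those for $K_n$. The bijection in (2) also restricts to the
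relatively bounded regions, which are those with the fewest degrees of freedom.

Let us finish the example of Section~\ref{Forests}. Under rule (F), the nonempty lists of the
Shi region $43261785$ are $L_0 = (4,3)$, $L_6 = (2)$, and $L_7 = (1)$. The path to $1$ is
$3, 2, 1$, and sorting it gives $L_0 = (4,1)$, $L_6 = (2)$, and $L_7 = (3)$. The Ish queue is
$5768$ once $1$ has been read, so the procedure of Lemma~\ref{queue-lemma} writes $41537268$.
This Ish region again has two degrees of freedom. Under rule (D), the path is $3, 1$, the sorted
lists are $L_0 = (4,1,2)$ and $L_6 = (3)$, and the Ish region is $41257638$.

\section{Closing remarks}
\label{Closing}

We proved Theorem~\ref{main}(2) using only the length of $L_0$, but $\sigma$ preserves the
lengths of all the lists. The bijection therefore preserves one further statistic for each
ceiling, namely the length of the corresponding list $L_j$ under rule (F).

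The joint distribution of these statistics is easy to find. Suppose that $\Pi$ has $k < n$
blocks, and prescribe list lengths with sum $k$ such that $L_0$ has length $d$. An Ish forest
with these lengths is obtained by putting $1$ in one of the $d$ places of $L_0$ and the other
leaders in the remaining places. So $\Shi(G)$ and $\Ish(G)$ each have $d\,(k-1)!$ regions with
ceiling partition $\Pi$ and these list lengths. Summing over the possible lengths of the $n-k$
lists other than $L_0$ shows that, for $1 \leq d \leq k$, each arrangement has
\begin{equation}
d \, (k-1)! \binom{n-d-1}{k-d}
\end{equation}
regions with ceiling partition $\Pi$ and $d$ degrees of freedom. This recovers the product
formula of Armstrong and Rhoades \cite[Theorem 5.1]{AR}.

\end{document}
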